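\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{thmunb}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\s}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rd}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Late-time tails for scale-invariant wave equations\\ via a radial Green's function}
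\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gajic and Van de Moortel on late-time tails for the wave equation with an inverse-square potential and for the charged wave equation on Minkowski spacetime. After their conformal change of variables, we need only conservation of energy and variation of constants for an ordinary differential equation. One argument covers both equations and all angular modes. It also gives the optimal exponent in the error term. This exponent improves the original one for the charged equation and for attractive potentials, and corrects it for some repulsive potentials.
\end{abstract}

\section{Introduction}

Let $m=-dt^2+dr^2+r^2d\sigma_{\s^2}$ be the Minkowski metric on $\R^{3+1}$, and let $a,q,e\in\R$. We study the scale-invariant equation
\begin{equation}\label{W}\tag{W}
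m^{\mu\nu}D_\mu D_\nu\phi=\frac{a}{r^2}\,\phi,\qquad D_\mu=\nabla_\mu+iqA_\mu,\qquad dA=\frac{e}{r^2}\,dt\wedge dr .
\end{equation}
We write $\kappa=qe$ and assume throughout that $\frac14+a-\kappa^2>0$. This includes the two models of \cite{GV}: the wave equation with an inverse-square potential ($\kappa=0$, $a>-\frac14$) and the charged wave equation in a static electric field ($a=0$, $0<|\kappa|<\frac12$). For $\ell\in\N_0$, set
\[
\alpha_\ell=\sqrt{(\ell+\tfrac12)^2+a-\kappa^2},\qquad p_\ell=\tfrac12+\alpha_\ell+i\kappa,\qquad \nu_\ell=\min\{1,\alpha_{\ell+1}-\alpha_\ell\}.
\]
The following result is due to Gajic and Van de Moortel \cite{GV}, except for the value of the error exponent. Our aim is to give it a simpler proof.

\begin{thmunb}[Rough version]
Let $\phi$ be a finite-energy solution of \eqref{W}, in the gauge \eqref{G} below, whose data on a hyperboloid are sufficiently regular and involve only spherical harmonics of degree $\geq\ell$. Then, to the future of the hyperboloid,
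\[
r\phi(t,r,\omega)=\Big(\frac{r}{t^2-r^2}\Big)^{p_\ell}\Big(Q_\ell(\omega)+O\big((t-r)^{-\nu_\ell}\big)\Big),
\]
where $Q_\ell$ is a spherical harmonic of degree $\ell$ that is generically non-zero.
\end{thmunb}

\paragraph{Gauge choice.} We work with the potential\footnote{This is the gauge fixed in \cite[\S2.3]{GV} and used in the proofs there. The formula labelled (G) in the introduction of \cite{GV} ends with $-2e\,d\log(t+r)$ instead. Passing to that potential multiplies both $\phi$ and its asymptotic profile by the phase $(t^2-r^2)^{2i\kappa}$.}
\begin{equation}\label{G}\tag{G}
A=\frac er\,(dt-dr)+2e\,d\log(t-r).
\end{equation}

\paragraph{Outline of the introduction.} Section~\ref{s.precise} states the theorem and compares it with the statement in \cite{GV}. Section~\ref{s.previous} reviews related work. Section~\ref{s.key} describes the proof and the origin of its ingredients.

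\subsection{Precise statement of the main result}\label{s.precise}

\paragraph{Set-up of the initial data.} As in \cite{GV}, we use the variables
\begin{equation}\label{vars}
T=-\frac{4t}{t^2-r^2},\qquad R=\frac{4r}{t^2-r^2},\qquad \Phi=R^{-\frac12-i\kappa}\,r\phi .
\end{equation}
The line $\{r=0\}$ is always removed. The initial hyperboloid and its future are
\[
\Sigma=\{t=2+\sqrt{4+r^2}\}=\{T=-1,\ 0<R<1\},\qquad
\cD=\{t\geq2+\sqrt{4+r^2}\}=\{T\geq-1,\ 0<R<-T\}.
\]
Timelike infinity is the corner $(T,R)=(0,0)$ of $\cD$. We record the Cauchy data of $\phi$ as the pair
\[
f=(f_0,f_1)=(\Phi,\rd_T\Phi)|_\Sigma .
\]
Here $\rd_T=\frac14(t^2+r^2)\rd_t+\frac12tr\,\rd_r$ is a constant multiple of the Morawetz vector field.

The symbol $\|\cdot\|$ without a subscript is the norm of $L^2(\s^2)$. We write $\cY_k$ for the space of spherical harmonics of degree $k$, and $\pi_k$, $\pi_{\geq k}$ for the projections onto degree $k$ and onto degrees $\geq k$. The operator $\Lambda=(\alpha_0^2-\Delta_{\s^2})^{1/2}$ acts on $\cY_k$ as multiplication by $\alpha_k$. We check in Section~\ref{s.inversion} that \eqref{W} is equivalent to
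\begin{equation}\label{E}
\rd_T^2\Phi+\frac{2i\kappa}{R}\,\rd_T\Phi=L\Phi,\qquad L=R^{-2}\big((R\rd_R)^2-\Lambda^2\big).
\end{equation}

\paragraph{Weighted Sobolev spaces.} Let $\cH^0$ and $\cH^1$ be the Hilbert spaces of all functions on $\Sigma\cong(0,1)\times\s^2$ for which, respectively,
\[
\|y\|_{\cH^0}^2=\int_0^1\|y\|^2\,R\,dR\qquad\text{and}\qquad
\|y\|_{\cH^1}^2=\int_0^1\big(\|\rd_Ry\|^2+R^{-2}\|\Lambda y\|^2\big)\,R\,dR
\]
are finite. The higher time derivatives of the data are the distributions on $\Sigma$ defined by
\begin{equation}\label{rec}
f_{j+2}=Lf_j-2i\kappa R^{-1}f_{j+1}\qquad(j\geq0),
\end{equation}
and the only data norm that we need is
\[
E_N[f]=\sum_{j=0}^N\|f_j\|_{\cH^1}+\|f_{N+1}\|_{\cH^0}.
\]

\begin{defn}\label{d.weak}
We call $\Phi$, or the corresponding $\phi$, a \emph{weak solution} on $\cD$ with data $f$ if $\rd_T\Phi$, $\rd_R\Phi$ and $R^{-1}\Lambda\Phi$ belong to $L^2(\cD,R\,dR\,dT\,d\sigma_{\s^2})$, equation \eqref{E} holds in distributions, and $(\Phi,\rd_T\Phi)|_\Sigma=f$.
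\end{defn}

The traces exist as distributions on $\Sigma$, because \eqref{E} places $\rd_T^2\Phi$ locally in $L^2_TH^{-1}$, up to $T=-1$. The integrability of $R^{-1}\Lambda\Phi$ encodes the Dirichlet condition at $R=0$. Weak solutions in the sense of \cite[\S3.3]{GV} satisfy Definition~\ref{d.weak} on $\cD$.

\paragraph{The main theorem.} In the statement, $C$ depends only on $a$, $\kappa$ and $\ell$.

\begin{theo}\label{main}
Let $\ell\in\N_0$ and $N=\lfloor\alpha_\ell\rfloor+2$. For all data $f=\pi_{\geq\ell}f$ with $E_N[f]<\infty$, equation \eqref{W} in the gauge \eqref{G} has a unique weak solution $\phi$ on $\cD$, and the following hold.
\begin{enumerate}[\rm(i)]
\item There is $Q_\ell\in\cY_\ell$ with $\|Q_\ell\|_{L^\infty(\s^2)}\leq CE_N[f]$ such that, throughout $\cD$,
\begin{equation}\label{tail}
\Big\|\,r\phi(t,r,\cdot)-Q_\ell\Big(\frac{r}{t^2-r^2}\Big)^{p_\ell}\Big\|\leq C\Big(\frac{r}{t^2-r^2}\Big)^{\re p_\ell}(t-r)^{-\nu_\ell}\,E_N[f].
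\end{equation}
\item If $E_N[\Lambda^2f]<\infty$, then $\phi$ is a classical solution of class $C^2$ on $\cD$, and \eqref{tail} holds with the $L^\infty(\s^2)$ norm on the left and $E_N[\Lambda^2f]$ on the right.
\item The data with $Q_\ell=0$ form a closed linear subspace of codimension exactly $2\ell+1$.
\item The exponent $\nu_\ell$ in \eqref{tail} cannot be increased.
\end{enumerate}
\end{theo}

Theorems 1 and 2 of \cite{GV} correspond to parts (i)--(iii), for $\ell=0$ and for general $\ell$ respectively. The next two remarks make the comparison precise.

\begin{rmk}[Hypotheses]\label{r.hyp}
Up to equivalence of norms, $\cH^0$ and $\cH^1$ are the spaces with the same names in \cite{GV}. The data class $\cH^2_{{\rm data},N-1}$ used there requires that $f_0,\dots,f_N\in\cH^1$, together with second-order bounds on $f_0,\dots,f_{N-1}$ which give $Lf_{N-1}\in\cH^0$. By \eqref{rec}, these quantities control $E_N[f]$. Their counterparts with two more angular derivatives, which \cite{GV} assumes in (ii), control $E_N[\Lambda^2f]$. Our hypotheses are therefore implied by those of \cite{GV}.

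The static data $(R^{\alpha_k}Y,0)$, $Y\in\cY_k$, belong to all the classes of \cite{GV}, since $L(R^{\alpha_k}Y)=0$ and $\alpha_k>1$ for $k\geq1$. We prove (iii) using only these data, so (iii) holds within those classes too.
\end{rmk}

\begin{rmk}[Error exponent]\label{r.nu}
In \cite{GV}, estimate \eqref{tail} is stated with any exponent $0<\nu<\lfloor\alpha_\ell\rfloor+1-\alpha_\ell$; in particular $\nu<1$. Since $t-r>2$ on $\cD$, Theorem~\ref{main} gives every $\nu\leq\nu_\ell$ with the same constant.

If $a\leq\kappa^2$, then $\alpha_k\leq k+\frac12$, so $\alpha_{\ell+1}-\alpha_\ell=2(\ell+1)/(\alpha_{\ell+1}+\alpha_\ell)\geq1$ and $\nu_\ell=1$. This covers the charged equation and all potentials with $a\leq0$. For $a>0$, the range stated in \cite{GV} may contain exponents $\nu>\alpha_{\ell+1}-\alpha_\ell$. \emph{For those exponents the estimate is false}, as the static solutions of degree $\ell+1$ show (Section~\ref{s.generic}). For example, if $a=\frac34$ and $\kappa=\ell=0$, the stated range is $\nu<1$, whereas $\nu_0=\sqrt3-1$. Theorem~\ref{main} contains all the other cases.
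\end{rmk}

\subsection{Scale-invariant potentials and charged scalar fields}\label{s.previous}

For the exact inverse-square potential, Baskin, Gell-Redman and Marzuola \cite{BGM} obtained sharp decay rates and asymptotic expansions for smooth, compactly supported data, building on a microlocal analysis of radiation fields. The two exponents that compete in $\nu_\ell$ can be read off from their index sets. Potentials that are only asymptotically inverse-square were treated by Gajic \cite{Gajic} on black hole spacetimes and by Hintz \cite{Hintz} on a general class of asymptotically flat spacetimes. Gautam \cite{Gautam} adapted the method of \cite{Gajic} to two space dimensions, where the critical coefficient $-\frac14$ appears.

For charged fields on Reissner--Nordstr\"om spacetimes, Van de Moortel \cite{VdM} proved decay for small charge in spherical symmetry, and Gajic \cite{GajicII} recently derived precise tails for the linear equation. The works on curved backgrounds face difficulties that are absent here, and our argument does not apply to them. To our knowledge, \cite{GV} contains the only earlier proof that covers both of its models, every $\ell$, and data of the present regularity.

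\subsection{Key ideas of the proof}\label{s.key}

We take from \cite{GV} the variables \eqref{vars}, the principle that time derivatives can be exchanged for powers of $R$, and the use of static solutions for genericity. The analysis of \eqref{E}, which is most of the proof in \cite{GV}, is replaced by two steps.

\paragraph{(A) Solving for the highest time derivative.} The slices of $\cD$ shrink as $T\to0$, so one wants a solution on a larger set. In \cite{GV} the data are extended beyond $R=1$ in higher-order norms, and Warnick's existence and regularity theory \cite{Warnick} is applied. We instead solve for $\rd_T^N\Phi$, at the energy level only, on the cylinder
\[
\cC=[-1,0]_T\times(0,1)_R\times\s^2\supset\cD,
\]
with a reflecting condition at $R=1$. We then integrate $N$ times in $T$. Integrating a differentiated problem is a classical route to time regularity (see \cite{Wloka}), normally under compatibility conditions. None are needed here, because the behaviour of $\Phi$ at $R=1$ has no effect on $\cD$.

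\paragraph{(B) One Green's function for all modes.} On a slice of $\cC$, equation \eqref{E} reads
\[
\big((R\rd_R)^2-\Lambda^2\big)\Phi=R^2\rd_T^2\Phi+2i\kappa R\,\rd_T\Phi .
\]
In $s=\log R$, the operator on the left acts on degree $k$ as $\rd_s^2-\alpha_k^2$. Its fundamental solution has size $e^{-\alpha_k|s-s'|}/(2\alpha_k)$, which \emph{decreases with $k$}. A single scalar integral therefore bounds all modes of degree $\geq k$ at once, pointwise in $R$. Each time derivative yields one power of $R$, until the power $R^{\alpha_k}$ is reached. Repeated inversion of an indicial operator is the usual way to obtain expansions at an anti-de Sitter boundary; see Vasy \cite{Vasy}. Here it replaces the twisted Hardy inequality, the second-order twisted Sobolev spaces and the weighted elliptic estimates of \cite{GV}, as well as the separate treatment there of the case $\alpha_0<1$.

\medskip
The outcome is that $R^{-\alpha_\ell}\pi_\ell\Phi$ is Lipschitz up to the corner $(0,0)$, and its value there is the coefficient of the tail. The only outside results used are the theorems of Lax--Milgram and Stone and, for part (ii), Sobolev embedding on $\s^2$ and interior elliptic regularity.

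\section{Geometric preliminaries and equations}

\subsection{Conformal inversion and the renormalized equation}\label{s.inversion}

We recall the computation from \cite[\S2]{GV}. By \eqref{vars}, $T\pm R=-4/(t\pm r)$. Hence
\[
r^{-2}(-dt^2+dr^2)=R^{-2}(-dT^2+dR^2),\qquad A=\frac eR\,(dT-dR).
\]
For $\psi=r\phi$, equation \eqref{W} is $r^2(-D_t^2+D_r^2)\psi=(a-\Delta_{\s^2})\psi$. The operator on the left is the gauge-covariant wave operator of the $AdS_2$ metric just displayed, so it equals $R^2(-D_T^2+D_R^2)$. Thus
\[
R^2\Big[-\Big(\rd_T+\frac{i\kappa}R\Big)^2+\Big(\rd_R-\frac{i\kappa}R\Big)^2\Big]\psi=(a-\Delta_{\s^2})\psi .
\]
Substituting $\psi=R^{\frac12+i\kappa}\Phi$ gives
\[
-R^2\rd_T^2\Phi-2i\kappa R\,\rd_T\Phi+\kappa^2\Phi+(R\rd_R)^2\Phi-\tfrac14\Phi=(a-\Delta_{\s^2})\Phi ,
\]
which is \eqref{E}.

\subsection{Function spaces and time integrals}

For $y\in\cH^1$ we have $\|y\|_{\cH^0}\leq\|R^{-1}y\|_{\cH^0}\leq\alpha_0^{-1}\|y\|_{\cH^1}$. In the variable $s=\log R$, the norm takes the form $\|y\|_{\cH^1}^2=\int_{-\infty}^0(\|\rd_sy\|^2+\|\Lambda y\|^2)\,ds$. So $y$ is continuous on $0<R\leq1$ with values in $L^2(\s^2)$, and
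\begin{equation}\label{sup}
\|y(R)\|^2\leq2\int_{-\infty}^0\|y\|\,\|\rd_sy\|\,ds\leq\alpha_0^{-1}\|y\|_{\cH^1}^2 .
\end{equation}

Weak solutions on $\cC$ are defined as in Definition~\ref{d.weak}, with no condition at $R=1$.

\begin{lemma}\label{l.int}
Let $\Psi$ be a weak solution on $\cD$ or on $\cC$ with data $(g_1,g_2)$. Let $g_0\in\cH^1$ satisfy $Lg_0=g_2+2i\kappa R^{-1}g_1$. Then $g_0+\int_{-1}^T\Psi\,dT'$ is a weak solution on the same set, with data $(g_0,g_1)$.
\end{lemma}

\begin{proof}
Integrating \eqref{E} in time gives
\begin{equation}\label{integrated}
\rd_T\Psi-g_2+2i\kappa R^{-1}(\Psi-g_1)=L\int_{-1}^T\Psi\,dT'.
\end{equation}
Adding the identity for $Lg_0$ yields \eqref{E} for the new function. Integration in $T$ preserves the required $L^2$ bounds.
\end{proof}

\section{Main results}

In this section $C$ may depend on $a$, $\kappa$ and the indices and exponents in each statement. It never depends on $T$, $R$ or the functions being estimated.

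\subsection{The radial estimate}

\begin{lemma}\label{l.green}
Let $k\in\N_0$ and $b>0$ with $b\neq\alpha_k$. If $y=\pi_{\geq k}y\in\cH^1$ and $R^{1-b}Ly\in\cH^0$, then
\[
\|y(R)\|\leq C\big(\|y\|_{\cH^1}+\|R^{1-b}Ly\|_{\cH^0}\big)\,R^{\min\{\alpha_k,b\}}\qquad(0<R\leq1).
\]
\end{lemma}

\begin{proof}
Put $F=R^2Ly$ and $\theta=\min\{R/\rho,\rho/R\}$ for $R,\rho\in(0,1]$. For each $n\geq k$ we have $((R\rd_R)^2-\alpha_n^2)\pi_ny=\pi_nF$, and variation of constants gives
\begin{equation}\label{green}
\pi_ny(R)=R^{\alpha_n}\pi_ny(1)-\int_0^1\frac{\theta^{\alpha_n}-(R\rho)^{\alpha_n}}{2\alpha_n}\,\pi_nF(\rho)\,\frac{d\rho}\rho .
\end{equation}
Indeed, the two sides solve the same equation and agree at $R=1$, so they differ by a multiple of $R^{\alpha_n}-R^{-\alpha_n}$. This multiple vanishes because both sides are bounded: the left by \eqref{sup}, and the right because $\int_0^1\|F\|\,d\rho/\rho<\infty$ by Cauchy--Schwarz.

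Since $R\rho\leq\theta\leq1$ and $\alpha_n\geq\alpha_k$, the kernel in \eqref{green} lies between $0$ and $\theta^{\alpha_k}/(2\alpha_k)$. Taking the $\ell^2$ norm over $n$ and using Minkowski's inequality, we obtain
\[
\|y(R)\|\leq R^{\alpha_k}\|y(1)\|+\frac1{2\alpha_k}\int_0^1\theta^{\alpha_k}\|F(\rho)\|\,\frac{d\rho}\rho .
\]
We bound the first term by \eqref{sup} and the second by Cauchy--Schwarz, using
\[
\int_0^1\rho^{-2b}\|F\|^2\,\frac{d\rho}\rho=\|R^{1-b}Ly\|_{\cH^0}^2,\qquad
\int_0^1\theta^{2\alpha_k}\rho^{2b}\,\frac{d\rho}\rho=\frac{R^{2b}}{2(b+\alpha_k)}+\frac{R^{2\alpha_k}-R^{2b}}{2(b-\alpha_k)} .\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness}

We use Stone's theorem in the following form \cite[Chapter II, \S\S1 and 3]{EN}. Let $G$ be a linear operator in a complex Hilbert space such that $\re\la Gx,x\ra=0$ on its domain and $\lambda-G$ is onto for $\lambda=\pm1$. Then $G$ generates a strongly continuous unitary group, and every orbit satisfies $x(T)-x(-1)=G\int_{-1}^Tx\,dT'$.

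\begin{prop}\label{p.exist}
Let $N\in\N_0$ and $E_N[f]<\infty$. There is a weak solution $\Phi$ on $\cC$ with data $f$, belonging to $C^N([-1,0];\cH^1)\cap C^{N+1}([-1,0];\cH^0)$, such that
\begin{equation}\label{energy}
\sum_{j=0}^N\|\rd_T^j\Phi(T)\|_{\cH^1}+\|\rd_T^{N+1}\Phi(T)\|_{\cH^0}\leq CE_N[f]\qquad(-1\leq T\leq0).
\end{equation}
Its restriction to $\cD$ is the only weak solution on $\cD$ with data $f$.
\end{prop}

\begin{proof}
\emph{Existence.} In $\cH^1\times\cH^0$, define $G(y,z)=(z,h)$ whenever $z\in\cH^1$ and there is an $h\in\cH^0$, necessarily unique, with
\begin{equation}\label{gen}
\la y,\chi\ra_{\cH^1}+\la h+2i\kappa R^{-1}z,\chi\ra_{\cH^0}=0\qquad\text{for all }\chi\in\cH^1 .
\end{equation}
Choosing $\chi=z$ shows that $\re\la G(y,z),(y,z)\ra=0$. For $\lambda=\pm1$, the equation $(\lambda-G)(y,z)=(u,v)$ amounts to $z=\lambda y-u$ and
\[
\la y,\chi\ra_{\cH^1}+\la(1+2i\kappa\lambda R^{-1})y,\chi\ra_{\cH^0}=\la v+(\lambda+2i\kappa R^{-1})u,\chi\ra_{\cH^0}\qquad\text{for all }\chi\in\cH^1 .
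\]
The form on the left is bounded on $\cH^1$, and its real part at $\chi=y$ is at least $\|y\|_{\cH^1}^2$. The Lax--Milgram theorem provides a solution $y$, so $G$ generates a unitary group.

Consider the orbit that passes through $(f_N,f_{N+1})$ at $T=-1$. The first component of the orbit identity says that the orbit has the form $(\Psi,\rd_T\Psi)$. The second component, with $\chi\in C_c^\infty(\Sigma)$ in \eqref{gen}, is \eqref{integrated} for $(g_1,g_2)=(f_N,f_{N+1})$. Hence $\Psi$ is a weak solution on $\cC$ with these data, and $\|\Psi\|_{\cH^1}^2+\|\rd_T\Psi\|_{\cH^0}^2$ is constant. Now set
\[
\Psi_N=\Psi,\qquad \Psi_j=f_j+\int_{-1}^T\Psi_{j+1}\,dT'\quad(j=N-1,\dots,0).
\]
By \eqref{rec} and Lemma~\ref{l.int}, each $\Psi_j$ is a weak solution with data $(f_j,f_{j+1})$. The function $\Phi=\Psi_0$ satisfies $\rd_T^j\Phi=\Psi_j$, which gives the stated regularity and \eqref{energy}.

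\emph{Uniqueness.} As is customary \cite[\S7.2]{Evans}, we apply the energy identity to a time integral. Let $\Phi$ be a weak solution on $\cD$ with zero data, and let $u(T,R)$ be the coefficient of a spherical harmonic of degree $k$ in $\int_{-1}^T\Phi\,dT'$. By Lemma~\ref{l.int}, $u$ solves \eqref{E} with $\alpha_k$ in place of $\Lambda$, and has zero data. On each region $\{R>\varepsilon\}$ we have $u,\rd_Tu\in H^1$, and then $u\in H^2$ by the equation. This justifies the identity $\rd_TI=\rd_RJ$, where
\[
I=R\big(|\rd_Tu|^2+|\rd_Ru|^2\big)+\alpha_k^2R^{-1}|u|^2,\qquad J=2R\re\big(\rd_Ru\,\overline{\rd_Tu}\big).
\]
Let $\eta\geq0$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Multiply the identity by $(T+R)\,\eta(R/\varepsilon)$ and integrate by parts over the triangle $\{T\geq-1,\ 0<R<-T\}$ with respect to $dR\,dT$. There are no boundary terms, and $I-J\geq\alpha_k^2R^{-1}|u|^2$. Therefore
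\[
\alpha_k^2\iint_{R>2\varepsilon}\frac{|u|^2}{R}\leq\iint(I-J)\,\eta(R/\varepsilon)=\iint\frac{T+R}{\varepsilon}\,\eta'(R/\varepsilon)\,J\leq C\iint_{R<2\varepsilon}|\rd_Tu|\,|\rd_Ru| .
\]
The right side tends to $0$ with $\varepsilon$, since $R^{-1}\rd_Tu$ and $\rd_Ru$ lie in $L^2(R\,dR\,dT)$. Thus $u=0$, and so $\Phi=0$.
\end{proof}

\subsection{Pointwise bounds and Lipschitz continuity at $R=0$}

Let $\Phi$ be the solution on $\cC$ given by Proposition~\ref{p.exist}, and write $E=E_N[f]$. For $0\leq j<N$, differentiating \eqref{E} gives
\begin{equation}\label{commuted}
L\rd_T^j\Phi=\rd_T^{j+2}\Phi+2i\kappa R^{-1}\rd_T^{j+1}\Phi .
\end{equation}
This holds on every slice, since both sides are continuous in $T$ with values in distributions.

\begin{prop}\label{p.decay}
Let $k\in\N_0$ and $0\leq j\leq N$. For every real $\beta$ with $\beta\leq\alpha_k$ and $\beta<N-j$,
\[
\|\pi_{\geq k}\rd_T^j\Phi(T,R)\|\leq CE\,R^\beta\qquad(-1\leq T\leq0,\ 0<R\leq1).
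\]
\end{prop}

\begin{proof}
We use downward induction on $j$. For $j=N$ we have $\beta<0$, and the claim follows from \eqref{sup} and \eqref{energy}. For $j<N$, choose $b\neq\alpha_k$ and $b'$ with
\[
\max\{\beta,0\}<b<b'<\min\{\alpha_k+1,\,N-j\}.
\]
Write $y_n=\pi_{\geq k}\rd_T^n\Phi(T)$. By \eqref{commuted},
\[
R^{1-b}Ly_j=R^{1-b}y_{j+2}+2i\kappa R^{-b}y_{j+1}.
\]
The induction hypothesis with exponent $b'-1$ gives $\|R^{-b}y_{j+1}\|\leq CE\,R^{b'-b-1}$, so this term has $\cH^0$ norm at most $CE$. If $j+2\leq N$, the same holds for $R^{1-b}y_{j+2}$, by the hypothesis with exponent $b'-2$. If $j+2=N+1$, then $b<1$, and $\|R^{1-b}y_{j+2}\|_{\cH^0}\leq CE$ by \eqref{energy}. Lemma~\ref{l.green} now gives $\|y_j(R)\|\leq CE\,R^{\min\{\alpha_k,b\}}\leq CE\,R^\beta$.
\end{proof}

\begin{prop}\label{p.lip}
Suppose that $N>\alpha_\ell+1$. Then $w=R^{-\alpha_\ell}\pi_\ell\Phi$ satisfies $\|w\|+\|\rd_Tw\|+\|\rd_Rw\|\leq CE$ on $\cC$. In particular, $w$ extends to a Lipschitz map $[-1,0]\times[0,1]\to\cY_\ell$.
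\end{prop}

\begin{proof}
Write $\alpha=\alpha_\ell$. Proposition~\ref{p.decay} with $k=\ell$ and $(j,\beta)=(0,\alpha)$, $(1,\alpha)$, $(2,\alpha-1)$ gives
\[
\|w\|+\|\rd_Tw\|+R\,\|\rd_T^2w\|\leq CE .
\]
In terms of $w$, equation \eqref{E} is
\begin{equation}\label{weq}
\rd_R\big(R^{2\alpha+1}\rd_Rw\big)=R^{2\alpha}\big(R\,\rd_T^2w+2i\kappa\,\rd_Tw\big).
\end{equation}
The right side is $O(E\,R^{2\alpha})$. Integrating from $R=0$, we find $\rd_Rw=c(T)R^{-2\alpha-1}+O(E)$ for some $c(T)\in\cY_\ell$. Since $w$ is bounded, $c(T)=0$.
\end{proof}

\subsection{Explicit solutions for genericity and optimality}\label{s.generic}

Let $Y\in\cY_\ell$ and $Y'\in\cY_{\ell+1}$ be non-zero. By \eqref{weq}, the functions
\begin{equation}\label{explicit}
R^{\alpha_\ell}Y,\qquad R^{\alpha_{\ell+1}}Y',\qquad R^{\alpha_\ell}\Big(T+\frac{2i\kappa R}{2\alpha_\ell+1}\Big)Y
\end{equation}
solve \eqref{E}. Their data satisfy $f_0,f_1\in\cH^1$ and $f_j=0$ for $j\geq2$, so every $E_N[f]$ is finite.

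For the first solution, $w(0,0)=Y$. For the other two, we look along the ray $r=t/2$, where $R=\frac8{3t}$ and $T=-\frac{16}{3t}$. There $\|R^{-\alpha_\ell}\Phi\|$ is a non-zero constant times $t^{-(\alpha_{\ell+1}-\alpha_\ell)}$ and $t^{-1}$, respectively.

\subsection{Proof of Theorem~\ref{main}}

Proposition~\ref{p.exist} gives existence and uniqueness. By uniqueness, the solution on $\cD$ depends linearly on $f$, and the solution map commutes with each $\pi_k$. In particular $\Phi=\pi_{\geq\ell}\Phi$ on $\cD$.

\medskip\noindent\emph{Part} (i). We have $N=\lfloor\alpha_\ell\rfloor+2>\alpha_\ell+1\geq\alpha_\ell+\nu_\ell$. So Proposition~\ref{p.lip} applies to $\pi_\ell\Phi$, and Proposition~\ref{p.decay} applies with $k=\ell+1$, $j=0$ and $\beta=\alpha_\ell+\nu_\ell$. On $\cD$ we have $|T|+R=4/(t-r)<2$, and hence
\[
\|R^{-\alpha_\ell}\Phi(T,R)-w(0,0)\|\leq CE\,\big(|T|+R+R^{\nu_\ell}\big)\leq CE\,(t-r)^{-\nu_\ell}.
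\]
By \eqref{vars}, $r\phi=R^{p_\ell}\cdot R^{-\alpha_\ell}\Phi$. This proves \eqref{tail} with
\[
Q_\ell=4^{p_\ell}\,w(0,0).
\]
The bound on $Q_\ell$ follows from $\|w\|\leq CE$, since $\cY_\ell$ is finite-dimensional.

\medskip\noindent\emph{Part} (ii). The data $\Lambda^2f$ have the solution $\Lambda^2\Phi$ and the coefficient $\Lambda^2Q_\ell$. The pointwise estimate follows from (i) for these data and the Sobolev inequality $\|h\|_{C^0(\s^2)}\leq C\|\Lambda^2h\|$.

For the regularity statement, note that $N\geq2$ and that $L$ is elliptic on $\Sigma$ with smooth coefficients. Interior elliptic regularity, applied to \eqref{commuted} with $j=1$ and then $j=0$, shows that $\rd_T^j\Phi\in C([-1,0];H^{3-j}_{\rm loc}(\Sigma))$ for $j=0,1,2$. Let $Z$ be a product of at most two vector fields among $\rd_T$, $\rd_R$ and the rotations. Then $Z\Phi\in C([-1,0];H^1_{\rm loc}(\Sigma))$, so $Z\Phi$ is continuous in $(T,R)$ with values in $L^2(\s^2)$. The same holds on $\cD$ for $Z\Lambda^2\Phi=\Lambda^2Z\Phi$. By the Sobolev inequality, $Z\Phi$ is continuous on $\cD$.

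\medskip\noindent\emph{Part} (iii). The map $f\mapsto Q_\ell$ is linear and bounded. The first solution in \eqref{explicit} shows that it is onto $\cY_\ell$, which has dimension $2\ell+1$.

\medskip\noindent\emph{Part} (iv). The second and third solutions in \eqref{explicit} have $Q_\ell=0$. By Section~\ref{s.generic}, they violate \eqref{tail} for every exponent larger than $\alpha_{\ell+1}-\alpha_\ell$ and $1$, respectively. \qed

\begin{thebibliography}{99}

\bibitem{BGM} D.~Baskin, J.~Gell-Redman and J.~L.~Marzuola. Price's law for the massless Dirac--Coulomb system. \emph{Pacific J. Math.} 335 (2025), no.~2. arXiv:2207.06513.

\bibitem{EN} K.-J.~Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem{Evans} L.~C.~Evans. \emph{Partial Differential Equations}, second edition. American Mathematical Society, 2010.

\bibitem{Gajic} D.~Gajic. Late-time asymptotics for geometric wave equations with inverse-square potentials. \emph{J. Funct. Anal.} 285 (2023), 110058.

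\bibitem{GajicII} D.~Gajic. Charged scalar fields on Reissner--Nordstr\"om spacetimes II: late-time tails and instabilities. arXiv:2603.28861, 2026.

\bibitem{GV} D.~Gajic and M.~Van de Moortel. Late-time tails for scale-invariant wave equations with a potential and the near-horizon geometry of null infinity. arXiv:2401.13047, 2024.

\bibitem{Gautam} O.~Gautam. Late-time tails for linear waves on radially symmetric stationary spacetimes of two space dimensions. arXiv:2605.03220, 2026.

\bibitem{Hintz} P.~Hintz. Linear waves on asymptotically flat spacetimes. I. arXiv:2302.14647, 2023.

\bibitem{VdM} M.~Van de Moortel. Decay of weakly charged solutions for the spherically symmetric Maxwell-charged-scalar-field equations on a Reissner--Nordstr\"om exterior space-time. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022).

\bibitem{Vasy} A.~Vasy. The wave equation on asymptotically anti de Sitter spaces. \emph{Anal. PDE} 5 (2012), 81--144.

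\bibitem{Warnick} C.~M.~Warnick. The massive wave equation in asymptotically AdS spacetimes. \emph{Comm. Math. Phys.} 321 (2013), 85--111.

\bibitem{Wloka} J.~Wloka. \emph{Partial Differential Equations}. Cambridge University Press, 1987.

\end{thebibliography}

\end{document}
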